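\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Families of homogeneous bundles of least rank on ${\bf P}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{notat}[theorem]{Notation}
\newcommand{\fine}{\hfill\framebox(7,7){}\medskip}
\newcommand{\rk}{\operatorname{rk}}

\section{Introduction}

A homogeneous bundle $E$ on ${\bf P}^n$, by which we mean an
$SL(n+1)$-equivariant complex vector bundle, is an iterated extension of
irreducible ones. Their direct sum $gr\,E$ is a discrete invariant. The
extensions may depend on continuous parameters, and it is natural to ask in
which rank this first happens.

In 1982 Ballico and Ellia classified the homogeneous bundles of rank less than
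$2n$ (see \cite{B-E}). On ${\bf P}^2$ Hille found a one-parameter family of rank
$24$ and classified the indecomposable bundles up to that rank (see \cite{Hil1}
and the account in \cite{M-H}). Recently Manivel and Hirschowitz \cite{M-H}
proved that there are no parameters in rank less than $\binom n3$, and for
$n\geq 3$ they constructed families of ranks
$$r_n=\frac{n(n+3)(n^2-1)}{3}\qquad\mbox{and}\qquad r'_n=\frac{n^2(n+3)^2}{4}-1.$$
They posed the problem of finding the least rank of a family, and asked whether
it is $\min\{r_n,r_n'\}$.

We show that the answer to this question is negative for every $n\geq 9$, and we
find the least rank for every $n\geq 36$. First we fix the terminology.

\begin{notat}
A {\bf family} is an infinite set of pairwise non-isomorphic homogeneous bundles
with the same graded bundle. We denote by $m(n)$ the least rank of a family on
${\bf P}^n$, and by $m^s(n)$ the least rank of a family of slope stable bundles.
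We set
$$\rho_n=\frac{n(n+3)(n^2-1)}{6}+\frac{(n+2)(3n^2-1)}{2},\qquad
b_n=\min\left\{\binom n5,\ \frac{n^2(n+1)(n-3)}{4}\right\}.$$
\end{notat}

\begin{theorem}\label{main}
i) For $n\geq3$ there is a one-parameter family of indecomposable homogeneous
bundles of rank $\rho_n$ on ${\bf P}^n$. For $n\geq 9$ we have
$\rho_n<\min\{r_n,r_n'\}$.

ii) For $n\geq 13$ we have $m(n)\geq\min\{\rho_n,b_n\}$.

iii) For $n\geq36$ we have
$$m(n)=\rho_n=\frac{n^4+12n^3+17n^2-6n-6}{6},$$
and the graded bundle of a family of this rank is unique up to twist and duality.
\end{theorem}

The exact value of $m(n)$ for $3\leq n\leq 35$ is not determined here.

The proof also gives a classification. For $n\geq 36$ the indecomposable
homogeneous bundles of rank less than $n(n+3)(n^2-1)/6$ correspond, up to twist,
to the positive roots of that rank of one explicit quadratic form, which does not
depend on $n$; see Theorem \ref{roots}.

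For stable bundles the threshold is higher, and here the number $r_n'$ of
Manivel and Hirschowitz is asymptotically the right one.

\begin{theorem}\label{stab}
For $n\geq13$ we have $b_n\leq m^s(n)\leq r_n'$. In particular
$m^s(n)\sim n^4/4$, whereas $m(n)\sim n^4/6$.
\end{theorem}

We work with the quiver with relations of Bondal, Kapranov, Hille, Ottaviani and
Rubei. As observed in \cite{M-H}, a bound on the rank confines a bundle to a
finite part of this quiver. In our range that part has $32$ vertices and many
relations, and we study it through its Tits form, by means of a theorem of
Bongartz \cite{Bo}. The core of the paper is the analysis of a system of linear
inequalities satisfied by the minimal vectors on which this form is not positive.

The paper is organized as follows: in \S2 we list the irreducible bundles of small
rank; in \S3 we recall what we need about quivers; in \S4 we study the Tits form;
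in \S5 we prove Theorem \ref{main}; in \S6 we prove Theorem \ref{stab}.

\section{Notation and preliminaries}

Morphisms and direct sums of homogeneous bundles are always equivariant. A twist
is a tensor product by some ${\cal O}(k)$.

\begin{rem}\label{KS}{\rm
a) By the Krull--Schmidt theorem, among the indecomposable summands of the members
of a family there is again a family. So in the definition of $m(n)$ we may
consider only indecomposable bundles.

b) The members of a family give infinitely many isomorphism classes of vector
bundles even if we forget the action. Indeed, the actions on a fixed bundle $E$
correspond to the Lie algebra splittings of an extension of
$\mathfrak{sl}(n+1)$ by $End(E)$. By Whitehead's lemma each orbit of $Aut(E)$ in
the variety of splittings is open, so there are finitely many orbits.}
\end{rem}

The centre of $SL(n+1)$ acts on an indecomposable homogeneous bundle by a
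character. Hence a twist of this bundle is $PGL(n+1)$-equivariant. The irreducible
$PGL(n+1)$-equivariant bundles are the Schur powers $E_\lambda$ of the cotangent
bundle, where $\lambda\in{\bf Z}^n$ is {\bf dominant}, that is
$\lambda_1\geq\dots\geq\lambda_n$.

\begin{notat}
$\bullet$ We write $d_\lambda$ for the rank of $E_\lambda$ and call
$|\lambda|=\sum\lambda_i$ the {\bf level} of $\lambda$. The slope of $E_\lambda$
is $-\frac{n+1}{n}|\lambda|$. Adding $(1,\dots,1)$ to $\lambda$ twists $E_\lambda$.

$\bullet$ For two partitions $\alpha,\beta$ we set
$(\alpha|\beta)=(\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\beta_2,-\beta_1)$.
We write $(\alpha)$ if $\beta$ is empty.

$\bullet$ The dual of $E_\lambda$ is $E_{\lambda^*}$, where
$(\alpha|\beta)^*=(\beta|\alpha)$.

$\bullet$ We give names to the following weights:
$$\begin{array}{c|l}
\mbox{level}&\\ \hline
0& o=(0),\quad c=(1|1)\\
1& a=(1),\quad p=(2|1),\quad q=(11|1)\\
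2& s=(2),\quad w=(11),\quad t=(3|1),\quad u=(111|1)\\
3& S=(3),\quad H=(21),\quad W=(111)\\
4& X=(4),\quad I=(31),\quad B=(22),\quad J=(211),\quad Y=(1111)
\end{array}$$
For $n\geq13$, let $\Sigma$ be the set formed by these weights and their duals.
We say that $t,u,I,J$ and their duals are {\bf heavy}, and we denote by
$\Sigma_0$ the set of the other $24$ elements of $\Sigma$.
\end{notat}

Weyl's formula gives $d_o=1$, $d_a=n$, $d_c=n^2-1$, $d_s=\binom{n+1}2$ and
$$d_p=\frac{n(n-1)(n+2)}{2},\qquad d_q=d_p-n^2.$$
With $\nu=n(n^2-1)$, it also gives
$$d_t=\frac{(n+3)\nu}6,\qquad d_u=\frac{(n-3)\nu}6,\qquad
d_I=\frac{(n+2)\nu}8,\qquad d_J=\frac{(n-2)\nu}8 .$$

\begin{lemma}\label{ranks}
Let $n\geq 13$. If $d_\lambda<b_n$, then $\lambda\in\Sigma+{\bf Z}(1,\dots,1)$.
If $\lambda$ is heavy, then $2d_\lambda>b_n$.
\end{lemma}

{\it Proof.} Let $m_k=\lambda_k-\lambda_{k+1}$ and
$j=\sum_k\min\{k,n-k\}\,m_k$. By Weyl's formula, $d_\lambda$ is an increasing
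function of each $m_k$.

We first show that $j\geq5$ implies $d_\lambda\geq\binom n5$. If $m_k>0$ for some
$k$ with $5\leq k\leq n-5$, then $d_\lambda\geq\binom nk\geq\binom n5$. Otherwise,
lowering one $m_k$ by $1$ lowers $j$ by at most $4$, so we may suppose
$5\leq j\leq8$. After a twist $\lambda=(\alpha|\beta)$ with
$|\alpha|+|\beta|=j$. The weight $(1^{|\alpha|}|1^{|\beta|})$ is below $\lambda$ in
the dominance order, so it occurs in the $GL(n)$-module of highest weight
$\lambda$, together with all its permutations. Thus
$d_\lambda\geq\binom nj\geq\binom n5$, since $j\leq n-5$.

If $j\leq4$, then after a twist $\lambda=(\alpha|\beta)$ with
$|\alpha|+|\beta|\leq4$. Up to duality, the weights of this form outside $\Sigma$
are $(11|11)$, $(2|11)$, $(2|2)$ and $(21|1)$. Their ranks are
$$\frac{n^2(n+1)(n-3)}4<\frac{(n^2-1)(n^2-4)}4<\frac{n^2(n-1)(n+3)}4
<\frac{n^2(n^2-4)}3,$$
and these are all at least $b_n$.

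Finally, a heavy weight has rank at least $d_J$, and $2d_J>b_n$ because
$(n-1)(n-2)>n(n-3)$. \fine

\section{Quivers}

Let $e_1,\dots,e_n$ be the standard basis of ${\bf Z}^n$.

\begin{defin}
The quiver ${\cal Q}$ has the dominant weights as vertices, and an arrow
$\lambda\to\lambda+e_i$ whenever both weights are dominant.

A {\bf representation} $M$ consists of vector spaces $M_\lambda$,
$\lambda\in{\bf Z}^n$, and linear maps $\theta_i:M_\lambda\to M_{\lambda+e_i}$.
We require that the total dimension be finite, that $M_\lambda=0$ if $\lambda$ is
not dominant, and that
$$\theta_i\theta_j=\theta_j\theta_i\qquad\mbox{for all }i,j.$$
Its {\bf dimension vector} is $x=(\dim M_\lambda)_\lambda$ and its {\bf support}
is the set of the vertices with $x_\lambda>0$. We set
$\rk(x)=\sum d_\lambda x_\lambda$.

Dimension vectors are ordered componentwise. We write $\varepsilon_\lambda$ for
the one equal to $1$ at $\lambda$ and to $0$ elsewhere.
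\end{defin}

\begin{theorem}\label{equiv}
{\bf (Bondal, Kapranov, Hille, Ottaviani, Rubei)} \cite{B-K}, \cite{Hil2},
\cite[Theorem 5.9 and \S8]{O-R2}; see also \cite[Theorem 13]{M-H}.
The category of $PGL(n+1)$-equivariant bundles on ${\bf P}^n$ is equivalent to the
category of representations. If $E$ corresponds to $M$, then
$gr\,E=\oplus_\lambda M_\lambda\otimes E_\lambda$.
\end{theorem}

\begin{rem}\label{cyclic}{\rm
The subrepresentation generated by one vector of $M_\lambda$ has dimension at most
$1$ at every vertex, because the $\theta_i$ commute. If it is nonzero at $\mu$,
then it is nonzero at every $\kappa\in{\bf Z}^n$ with
$\lambda_i\leq\kappa_i\leq\mu_i$ for all $i$.}
\end{rem}

From now on $n\geq13$, except in Proposition \ref{family} and in the proof of
Theorem \ref{main} {\it i}.

\begin{lemma}\label{support}
Let $E$ be an indecomposable homogeneous bundle of rank less than $b_n$. Up to
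twist and duality, $E$ corresponds to a representation with support in
$\Sigma_0\cup\{v\}$ and with dimension at most $1$ at $v$, for some
$v\in\{t,u,I,J\}$.
\end{lemma}

{\it Proof.} The support is connected and, by Lemma \ref{ranks}, it lies in the
union of the sets $\Sigma+k(1,\dots,1)$. The levels in the $k$-th set are between
$kn-4$ and $kn+4$, so no arrow joins two of these sets. After a twist the support
is in $\Sigma$. By Lemma \ref{ranks} again, the dimensions at the heavy vertices
add up to at most $1$. \fine

\begin{notat}\label{list}
We call $(\lambda,\lambda+e_i+e_j)$, with $i\neq j$, a {\bf related pair}.
Duality reverses arrows and related pairs. Up to duality, the arrows in $\Sigma$ are
$$\begin{array}{lllll}
o\to a,& c\to a,p,q,& a\to s,w,& p\to s,t,& q\to w,u,\\
s\to S,H,& w\to H,W,& t\to S,& u\to W,&\\
S\to X,I,& H\to I,B,J,& W\to J,Y,&&
\end{array}$$
and the related pairs in $\Sigma$ are
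$$\begin{array}{l}
(a^*,a),\ (a^*,q),\ (p^*,p),\ (p^*,q),\ (q^*,a),\ (q^*,p),\ (q^*,q),\\
(o,w),\ (c,s),\ (c,w),\ (c,u),\\
(a,H),\ (a,W),\ (p,S),\ (p,H),\ (q,H),\ (q,W),\\
(s,I),\ (s,J),\ (w,B),\ (w,J),\ (w,Y),\ (t,X),\ (t,I),\ (u,J),\ (u,Y).
\end{array}$$
On ${\bf Z}^\Sigma$ we define the quadratic form
$$\tau(x)=\sum_\lambda x_\lambda^2-\sum_{\lambda\to\mu}x_\lambda x_\mu
+\sum_{(\lambda,\mu)\ {\rm related}}x_\lambda x_\mu ,$$
and we set $\tau(x,y)=\tau(x+y)-\tau(x)-\tau(y)$.
\end{notat}

Let $\Sigma_0\subset\Gamma\subset\Sigma$. The representations with support in
$\Gamma$ are the modules over a finite dimensional algebra $A_\Gamma$. It is the
path algebra of the full subquiver on $\Gamma$, modulo one relation for each
related pair in $\Gamma$. Indeed, such a pair is joined in $\Gamma$ either by two
paths, which must be equal, or by one path, which must be zero. These relations
are quadratic and have distinct pairs of endpoints, so they form a minimal system.
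Hence the restriction of $\tau$ to ${\bf Z}^\Gamma$ is the {\bf Tits form} of
$A_\Gamma$.

\begin{defin}
Let $A$ be the algebra of a finite connected quiver with relations and without
oriented cycles. Let $P(\lambda)$ be the indecomposable projective module generated
at the vertex $\lambda$. The algebra $A$ satisfies the {\bf separation condition}
if the following holds for every $\lambda$: after deleting $\lambda$ and all the
vertices from which a path leads to $\lambda$, distinct indecomposable summands of
the radical of $P(\lambda)$ are supported in distinct connected components.
\end{defin}

\begin{theorem}\label{Bong}
{\bf (Bautista, Larri\'on, Bongartz)} Suppose that $A$ satisfies the separation
condition and that its Tits form is positive on all nonzero vectors with
nonnegative integer entries. Then $A$ has finitely many indecomposable modules up
to isomorphism. Taking dimension vectors gives a bijection between them and the
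nonnegative integer vectors on which the Tits form equals $1$.
\end{theorem}

The separation condition gives a preprojective component (see \cite{B-L} and
\cite[Theorem IX.4.5]{ASS}), and for algebras with such a component the statement
is \cite[Theorem 3.3]{Bo}.

\begin{lemma}\label{sep}
Let $\Gamma=\Sigma_0\cup\{v\}$ with $v\in\{u,I,J\}$. Then $A_\Gamma$ satisfies the
separation condition.
\end{lemma}

{\it Proof.} The radical of $P(\lambda)$ has dimension at most $1$ at each vertex,
and it is generated at the successors $\lambda+e_i\in\Gamma$. Two successors
$\lambda+e_i$ and $\lambda+e_j$ belong to the same indecomposable summand if
$\lambda+e_i+e_j\in\Gamma$.

The vertices which can have more than one successor in $\Gamma$ are
$$H^*,\ s^*,\ w^*,\ a^*,\ c,\ a,\ q\qquad\mbox{and}\qquad s,\ w,\ S,\ H,\ W.$$
For the first seven the radical is indecomposable, by the squares ending
respectively at $a^*$, at $c$, at $c$, at $a$, at $s$ and $w$, at $H$, and at $W$.
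The same is true for $s$ if $v=I$, and for $w$ if $v=J$.

In each remaining case there are at most two successors. After the deletion, one
of them lies in a component that does not contain the other. This component is
$\{S,X\}$ for $\lambda=s$, it is $\{W,Y,u\}\cap\Gamma$ for $\lambda=w$ (here $q$ is
deleted), and it is $\{X\}$, $\{B\}$, $\{Y\}$ for $\lambda=S,H,W$. \fine

\section{Some lemmas on the Tits form}

In this section we bound from below the rank of the vectors on which $\tau$ is not
positive.

\subsection{The inequalities}

\begin{defin}
A nonzero vector $z\in{\bf N}^\Sigma$ is {\bf admissible} if

i) $z$ is nonzero at no more than one heavy vertex, and $z_t,z_{t^*}\leq1$;

ii) $\tau(z,\varepsilon_\lambda)\leq0$ for every $\lambda$ with $z_\lambda>0$.
\end{defin}

The next argument is standard in the theory of integral quadratic forms (see
\cite[Chapter 1]{Ri}).

\begin{lemma}\label{minimal}
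Let $x\in{\bf N}^\Sigma$ be a nonzero vector satisfying condition i, with
$\tau(x)\leq0$. Then there is an admissible $z\leq x$.
\end{lemma}

{\it Proof.} Take $z$ minimal among the nonzero vectors of ${\bf N}^\Sigma$ with
$z\leq x$ and $\tau(z)\leq0$. Let $z_\lambda>0$. Since
$\tau(\varepsilon_\lambda)=1$, the vector $z-\varepsilon_\lambda$ is nonzero, so
$1\leq\tau(z-\varepsilon_\lambda)=\tau(z)-\tau(z,\varepsilon_\lambda)+1$. Hence
$\tau(z,\varepsilon_\lambda)\leq\tau(z)\leq0$. \fine

For the rest of \S4, $z$ is an admissible vector, and {\it the name of a vertex
also denotes the coordinate of $z$ at that vertex}. By Notation \ref{list},
condition {\it ii} consists of the following inequalities and their duals.
{\it The inequality $[\lambda]$ is available only when $z_\lambda>0$.}
$$\begin{array}{lrcl}
{[o]}&2o+w+w^*&\leq& a+a^*\\
{[c]}&2c+s+w+u+s^*+w^*+u^*&\leq& a+p+q+a^*+p^*+q^*\\
{[a]}&2a+a^*+q^*+H+W&\leq& o+c+s+w\\
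{[p]}&2p+p^*+q^*+S+H&\leq& c+s+t\\
{[q]}&2q+a^*+p^*+q^*+H+W&\leq& c+w+u\\
{[s]}&2s+c+I+J&\leq& a+p+S+H\\
{[w]}&2w+o+c+B+J+Y&\leq& a+q+H+W\\
{[t]}&2t+X+I&\leq& p+S\\
{[u]}&2u+c+J+Y&\leq& q+W\\
{[S]}&2S+p&\leq& s+t+X+I\\
{[H]}&2H+a+p+q&\leq& s+w+I+B+J\\
{[W]}&2W+a+q&\leq& w+u+J+Y\\
{[X]}&2X+t&\leq& S\\
{[I]}&2I+s+t&\leq& S+H\\
{[B]}&2B+w&\leq& H\\
{[J]}&2J+s+w+u&\leq& H+W\\
{[Y]}&2Y+w+u&\leq& W
\end{array}$$
If we keep only the first term on the left, we get an inequality that holds in any
case; for instance, $2X\leq S$, $2B\leq H$ and $2Y\leq W$ always hold. Adding the
inequalities in pairs and dropping some terms on the left, we obtain
\begin{align}
p+s+I&\leq a+t &&\mbox{if } p,s>0,\label{ps}\\
q+w&\leq a+u &&\mbox{if } q,w>0,\label{qw}\\
a+w+B&\leq s+q &&\mbox{if } a,w>0,\label{aw}\\
w+W+B&\leq H+u &&\mbox{if } w,W>0.\label{wW}
\end{align}

\subsection{The support of an admissible vector}

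\begin{lemma}\label{outer}
An admissible vector is supported on $o,c,a,p,q,s,t$ and their duals.
\end{lemma}

{\it Proof.} The dual of an admissible vector is admissible, so it is enough to
treat the vertices of positive level.

\smallskip
{\sf Step 1.} {\it We have}
\begin{equation}\label{bounds}
S\leq\tfrac34(s+I),\qquad I\leq\tfrac34H,\qquad s+I\leq a+\tfrac65H,\qquad
s\leq a+\tfrac45H\ \mbox{ if }I=0.
\end{equation}

If $t\leq p$, then $[S]$ and $2X\leq S$ give $S\leq\frac23(s+I)$; this is trivial
when $S=0$. If $t>p$, then $t=1$ and $p=I=0$. In this case $[t]$, together with
$[X]$ when $X>0$, gives $t+X\leq\frac23S$, and then $[S]$ gives $S\leq\frac34s$.
This proves the first inequality.

If $I>0$, then $t=0$, so $S\leq\frac23(s+I)$ and $[I]$ gives $4I+s\leq3H$. This
proves the second inequality, and also the last two when $s=0$. If $s,p>0$, the
last two follow from (\ref{ps}), since $t\leq1\leq p$. Finally let $s>0$ and $p=0$.
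If $I=0$, then $[s]$ gives $\frac54s\leq a+H$. If $I>0$, it gives
$4s+I\leq3(a+H)$, and adding $4I+s\leq 3H$ we get $5(s+I)\leq3a+6H$.

\smallskip
{\sf Step 2.} {\it $J=Y=0$.}

Suppose $J>0$, so that $I=u=0$. From $[W]$ and $2Y\leq W$ we get
$W\leq\frac23(w+J)$. Then $[J]$ forces $H>0$, and the sum of $[H]$ and $[J]$ gives
$$H+J\leq W+B.$$
As $2B\leq H$, we get $W>J$, and hence $w>0$. Now (\ref{wW}) gives $W+B<H$, a
contradiction. Thus $J=0$. If $Y>0$, then $W>0$, and the sum of $[Y]$ and $[W]$
gives $W+Y\leq0$, which is absurd.

Since $2u\leq q+W$, it now follows from $[W]$ that
\begin{equation}\label{W}
W\leq\tfrac23w,\qquad\mbox{and}\qquad W\leq\tfrac12w\ \mbox{ if }u=0.
\end{equation}

{\sf Step 3.} {\it $H=B=I=0$ and $s\leq a$.}

By (\ref{bounds}) and $2B\leq H$, it suffices to prove $H=0$. Suppose $H>0$. From
$[H]$ and (\ref{bounds}) we get
\begin{equation}\label{wB}
w+B\geq\tfrac45H+q,\qquad\mbox{and}\qquad w+B\geq\tfrac65H+q\ \mbox{ if }I=0.
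\end{equation}
In particular $w>0$.

If $a>0$, the sum of (\ref{aw}) and $[H]$ gives $2H+2a+p\leq2s+I$. Since
$I\leq\frac34H$, we have $s>0$, and then $[s]$ gives $a+H\leq S$. But
$S\leq\frac34a+\frac9{10}H$ by (\ref{bounds}). Thus $a=0$, and $[w]$ gives
$2w+B\leq q+H+W$.

If $u>0$, then $I=0$, and (\ref{W}) gives $w+B\leq H+q$, against (\ref{wB}). If
$u=0$, then (\ref{W}) gives $3w+2B\leq2H+2q$. For $B=0$ this says
$w\leq\frac23(H+q)$. For $B>0$, adding $[B]$, it gives
$w+B\leq\frac34H+\frac12q$. Both contradict (\ref{wB}).

\smallskip
{\sf Step 4.} {\it $W=u=0$.}

If $W>0$, then $w>0$ by (\ref{W}), and $w+W\leq u$ by (\ref{wW}). With $[W]$ and
$[u]$ we get
$$2W+q\leq w+u\leq2u-W\leq q,$$
which is absurd. Thus $W=0$.

If $u>0$, then $[u]$ gives $q\geq2u+c>0$, and $[q]$ gives
$w\geq2q-c-u\geq q+u$. By (\ref{qw}) we have $a>0$. Then (\ref{aw}) gives
$s\geq a+w-q>a$, against Step 3.

Now $2q\leq c+w$, so (\ref{aw}) gives
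\begin{equation}\label{aw2}
a\leq s+\tfrac12(c-w)\qquad\mbox{if }a,w>0.
\end{equation}

{\sf Step 5.} {\it $S=X=0$.}

It suffices to prove $S=0$. Suppose $S>0$. Then $s>0$ by (\ref{bounds}), and the
sum of $[s]$ and $[S]$ gives $s+c+S\leq a+t+X$. We have $t+X\leq S$, by $[X]$ if
$X>0$ and by $t\leq1$ otherwise. Hence $a\geq c+s>0$.

If $w>0$, this contradicts (\ref{aw2}). If $w=0$ and $o>0$, it contradicts the sum
of $[a]$ and $[o]$, which gives $a+o\leq c+s$. If $w=o=0$, it contradicts $[a]$.

\smallskip
{\sf Step 6.} {\it $w=0$.}

If $w>0$, then $[w]$ and $2q\leq c+w$ give $a\geq\frac12(c+3w)>0$. By (\ref{aw2})
we get $s\geq2w>0$. Then $[s]$, (\ref{aw2}) and $2p\leq c+s+t$ give
$$2s+c\leq a+p\leq s+\tfrac12(c-w)+\tfrac12(c+s+t).$$
This says $s+w\leq t\leq1$, which is absurd. \fine

\subsection{The rank of an admissible vector}

\begin{notat}
Let
$$\delta=2(\varepsilon_c+\varepsilon_a+\varepsilon_p)
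+\varepsilon_o+\varepsilon_q+\varepsilon_s+\varepsilon_t.$$
By the formulas of \S2, $\rk(\delta)=d_t+2d_p+d_q+2d_c+d_s+2n+1=\rho_n$.
\end{notat}

\begin{lemma}\label{inner}
Let $z$ be admissible. Up to duality, $z_t=1$ and $z_p\geq2$. Moreover
$\rk(z)\geq\rho_n$, and equality holds only if $z$ is $\delta$ or its dual.
\end{lemma}

{\it Proof.} We use Lemma \ref{outer}, and we may suppose $t^*=0$. Set $y=a+p+q$
and $y^*=a^*+p^*+q^*$. Since $2o\leq a+a^*$, the inequality $[a]$ gives
\begin{equation}\label{a}
3a+a^*+2q^*\leq2(c+s)\qquad\mbox{if }a>0.
\end{equation}
From (\ref{a}) and its dual we get, in any case,
\begin{equation}\label{aa}
a\leq\tfrac23(c+s),\qquad a^*\leq\tfrac23(c+s^*),\qquad
a+a^*\leq c\ \mbox{ if }s=s^*=0.
\end{equation}

\underline{The case $t=0$.} We show that this case does not occur.

Suppose $s>0$. Each of $a,p$ is at most $\frac23(c+s)$, so $[s]$ forces both to be
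positive. From $[s]$, (\ref{a}) and $[p]$ we get
$$2s+c\leq a+p\leq\tfrac76(c+s)-\tfrac13y^*,$$
so $5s+2y^*\leq c$. In particular $c>0$. We also have $q\leq\frac12(c-y^*)$, by
$[q]$ if $q>0$ and by $y^*\leq c$ otherwise. Then $[c]$ gives
$$2c+s\leq\tfrac76(c+s)-\tfrac13y^*+\tfrac12(c-y^*)+y^*,$$
that is $2c\leq s+y^*$, a contradiction. Thus $s=0$, and by duality $s^*=0$.

If $c=0$, then $y=y^*=0$ and $o=0$, so $z=0$. Hence $c>0$, and $[c]$ says
$2c\leq y+y^*$. We have $a+a^*\leq c$ by (\ref{aa}), and $p+p^*\leq\frac23c$ by
$[p]$ and $[p^*]$. So $q+q^*\geq\frac13c$, and by duality we may suppose $q>0$.
Then $[q]$ gives $y^*\leq c-2q$, whence $y\geq c+2q$. This contradicts $[q^*]$, so
$q^*=0$ and $q\geq\frac13c$. It follows that $a+p\geq c+q\geq\frac43c$. But
$a+p\leq\frac23c+\frac12c$, a contradiction.

\smallskip
\underline{The case $t=1$.} By $[t]$ we have $p\geq2$, and $[p]$ gives
\begin{equation}\label{cs}
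c+s\geq2p-1+p^*+q^*.
\end{equation}

$\bullet$ Let $p\geq3$. Then $c+s\geq5$. Since $d_c\geq d_s$, we get
$$\rk(z)\geq d_t+3d_p+5d_s=\rho_n+n^2+1.$$

$\bullet$ Let $p=2$ and $s=0$, so that $c\geq3$. Suppose $q=p^*=q^*=0$. Then
$s^*=0$, because $[s^*]$ would contradict (\ref{aa}). So $[c]$ and (\ref{aa}) give
$2c\leq c+2$, which is false. Thus one of $q,p^*,q^*$ is positive, and
$$\rk(z)\geq d_t+2d_p+d_q+3d_c>\rho_n,$$
since $d_c>d_s+2n+1$.

$\bullet$ Let $p=2$ and $s>0$. From $[s]$ and (\ref{aa}) we get
$2s+c-2\leq a\leq\frac23(c+s)$, so $4s+c\leq6$. As $c+s\geq3$, this forces $s=1$,
$c=2$ and $a=2$. Now (\ref{a}) and (\ref{cs}) give $y^*=0$. Then $[a]$ gives
$o\geq1$ and $[c]$ gives $q\geq1$. Thus $z\geq\delta$. \fine

\section{Results on families of homogeneous bundles}

We begin with the construction. It is an instance of the four subspace problem,
spread over a commutative square. Algebras of this kind are well known in
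representation theory (see \cite{H-V}); what matters here is the position of this
one in ${\cal Q}$.

\begin{prop}\label{family}
Let $n\geq3$. There is a family of indecomposable homogeneous bundles with
dimension vector $\delta$, parametrized by ${\bf P}^1-\{0,1,\infty\}$.
\end{prop}

{\it Proof.} Choose a nonzero vector $\xi\in{\bf C}^2$ and nonzero linear forms
$f_1,f_2,f_3$ on ${\bf C}^2$ such that the four lines ${\bf C}\xi$, $\ker f_1$,
$\ker f_2$, $\ker f_3$ are distinct. Put $M_c=M_a=M_p={\bf C}^2$ and
$M_o=M_q=M_s=M_t={\bf C}$, with the maps
$$\begin{array}{ccccccc}
M_q&\stackrel{f_1}{\longleftarrow}&M_c&\stackrel{Id}{\longrightarrow}&M_p&
\stackrel{f_3}{\longrightarrow}&M_t\\[2pt]
&&\quad\downarrow{\scriptstyle Id}&&\quad\downarrow{\scriptstyle f_2}&&\\[2pt]
M_o&\stackrel{\xi}{\longrightarrow}&M_a&\stackrel{f_2}{\longrightarrow}&M_s&&
\end{array}$$
The only related pair in the support is $(c,s)$, and the square commutes. The paths
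$o\to a\to s$ and $c\to p\to t$ are both $\theta_1^2$ and are subject to no
relation. So $M$ is a representation.

A morphism between two such representations is given by the same matrix at $c$,
$a$ and $p$. This matrix determines the morphism, and it sends each of the four
lines into the corresponding one. Hence the endomorphisms of $M$ are scalar, and
the cross-ratio of the four lines is an invariant of $M$. We conclude by Theorem
\ref{equiv}. \fine

Next we classify the bundles in which $t$ and $t^*$ do not appear.

\begin{theorem}\label{roots}
i) Let $\Gamma=\Sigma_0\cup\{v\}$ with $v\in\{u,I,J\}$. Up to isomorphism, there are
finitely many indecomposable representations with support in $\Gamma$. They
correspond bijectively to the vectors $x\in{\bf N}^\Gamma$ with $\tau(x)=1$.

ii) Let $r<\min\{d_t,b_n\}$. Up to twist, the indecomposable homogeneous bundles of
rank $r$ correspond bijectively to the vectors $x\in{\bf N}^\Sigma$ with
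$\tau(x)=1$ and $\rk(x)=r$.
\end{theorem}

{\it Proof.} By Lemma \ref{inner} no admissible vector is supported in $\Gamma$.
So, by Lemma \ref{minimal}, $\tau$ is positive on the nonzero vectors of
${\bf N}^\Gamma$. Part {\it i} now follows from Lemma \ref{sep} and Theorem
\ref{Bong}. Part {\it ii} follows from {\it i}, from its dual, and from Lemmas
\ref{ranks} and \ref{support}. \fine

The algebra of $\Sigma_0\cup\{t\}$ has infinitely many indecomposable modules, so
there we have to control the dimension vector as well as the support.

\begin{lemma}\label{witht}
Let $x$ be a dimension vector with support in $\Sigma_0\cup\{t\}$ and $x_t=1$.
Suppose that $\tau(x')>0$ for every nonzero dimension vector $x'\leq x$. Then there
are finitely many representations with dimension vector $x$, up to isomorphism.
\end{lemma}

{\it Proof.} Let $M$ have dimension vector $x$, and let $L$ be the
subrepresentation generated by $M_t$. The path $t\to S\to X$ acts as zero, because
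$(4|1)$ is not in the support. So either $L$ is the simple representation at $t$,
or $L$ has dimension vector $\varepsilon_t+\varepsilon_S$ and $L_t\to L_S$ is an
isomorphism.

The quotient $M/L$ is supported in $\Sigma_0$, so by Theorem \ref{roots} there are
finitely many possibilities for it. Write $M/L=N_1\oplus\dots\oplus N_k$ with $N_i$
indecomposable. We claim that
$$\dim Ext^1(N_i,L)\leq1\qquad\mbox{for all }i.$$
This proves the lemma, since the subgroup $({\bf C}^*)^k$ of $Aut(M/L)$ then has
finitely many orbits on $Ext^1(M/L,L)$.

Let $N$ be one of the $N_i$ and let $h$ be its dimension vector; by Theorem
\ref{roots}, $\tau(h)=1$. After choosing linear splittings, an extension of $N$ by
$L$ is given by two maps $\varphi:N_p\to L_t$ and $\psi:N_s\to L_S$. So we may
suppose $h_p+h_s>0$.

The maps $N_s\to N_S\to N_X$ are then surjective. Indeed, decompose this sequence
of two maps into indecomposable ones. No other arrow of $\Sigma_0$ meets $S$ or $X$,
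so a summand vanishing at $s$ would be a proper direct summand of $N$. In the other
summands both maps are surjective.

If $L$ is simple, then $\dim Ext^1(N,L)\leq h_p$. Since $h+\varepsilon_t\leq x$, we
have
$$0<\tau(h+\varepsilon_t)=2-h_p-h_S+h_X\leq2-h_p,$$
and the claim follows.

If $L$ is not simple, the relation for the pair $(p,S)$ determines $\varphi$ from
$\psi$. Changing the splitting at $S$ changes $\psi$ by an arbitrary map factoring
through $N_s\to N_S$. Hence $\dim Ext^1(N,L)\leq h_s-h_S$. Since
$h+\varepsilon_t+\varepsilon_S\leq x$, we have
$$0<\tau(h+\varepsilon_t+\varepsilon_S)
=2+(h_X-h_p-h_S)+(2h_S+h_p-h_s-h_X)=2-(h_s-h_S),$$
and the claim follows again. \fine

\begin{prop}\label{necessary}
Consider a family of indecomposable homogeneous bundles of rank less than $b_n$. Up
to twist and duality, its dimension vector $x$ is supported in $\Sigma_0\cup\{t\}$
and satisfies
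$$x_t=1,\qquad x_p\geq2,\qquad \rk(x)\geq\rho_n.$$
If $\rk(x)=\rho_n$, then $x=\delta$.
\end{prop}

{\it Proof.} By Lemma \ref{support} and Theorem \ref{roots} {\it i}, we may suppose
that $x$ is supported in $\Sigma_0\cup\{t\}$ and that $x_t=1$. By Lemma \ref{witht}
there is a nonzero dimension vector $x'\leq x$ with $\tau(x')\leq0$. By Lemma
\ref{minimal} there is an admissible $z\leq x$. Now apply Lemma \ref{inner}. \fine

{\it Proof of Theorem \ref{main}.} {\it i)} The family is given by Proposition
\ref{family}. The differences
$$6(r_n-\rho_n)=n^2(n^2-6n-19)+6,\qquad 12(r_n'-\rho_n)=n^2(n^2-6n-7)+12n$$
are positive for $n\geq9$.

{\it ii)} This follows from Remark \ref{KS} and Proposition \ref{necessary}.

{\it iii)} We have $\rho_{36}=376883<376992=b_{36}$. For $n\geq13$ the ratio
$\rho_n/n^4$ is decreasing and $b_n/n^4$ is increasing. So $\rho_n<b_n$ for all
$n\geq36$, and $m(n)=\rho_n$ by {\it i} and {\it ii}. By Remark \ref{KS}, a family
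of least rank contains a family of indecomposable bundles, so the uniqueness
follows from Proposition \ref{necessary}. \fine

\section{Results on stability}

For a nonzero dimension vector $x$ we define the {\bf mean level}
$$\ell(x)=\frac{1}{\rk(x)}\sum_\lambda|\lambda|\,d_\lambda x_\lambda .$$
The slope of a bundle with dimension vector $x$ is $-\frac{n+1}n\ell(x)$. So a
subrepresentation with smaller mean level gives a destabilizing subbundle. For the
converse we use the following criterion, which we test on the supports of the
subrepresentations, as in \cite{O-R1} and \cite[\S7]{O-R2}.

\begin{theorem}\label{RF}
{\bf (Rohmfeld, Faini)} \cite{Ro}, \cite{Fa}. Suppose that every nonzero proper
homogeneous subbundle of $E$ has slope smaller than that of $E$. Then
$E\simeq E'\otimes U$, where $E'$ is a stable homogeneous bundle and $U$ is an
irreducible $SL(n+1)$-module.
\end{theorem}

\begin{lemma}\label{unstable}
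Let $M$ be a representation whose dimension vector $x$ is supported in
$\Sigma_0\cup\{t\}$ and satisfies $x_t=1$, $x_p\geq2$ and $\rk(x)<b_n$. Then the
corresponding bundle is not semistable.
\end{lemma}

{\it Proof.} Let $\eta=d_t/\rk(x)$. Then
$$\eta>\frac{2(n-1)(n+3)}{3n(n-3)}>\frac23\left(1+\frac5n\right).$$
The vertex $t$ has level $2$ and all levels are at least $-4$, so
$\ell(x)\geq2\eta-4(1-\eta)>0$.

Suppose that the support contains a vertex $\lambda$ of level at most $-2$. Then
$\lambda=(\emptyset|\beta)$ with $|\beta|\geq2$. Let $L$ be generated by a nonzero
vector of $M_\lambda$. If $L$ is nonzero at a vertex $(\alpha|\gamma)$ of positive
level, then by Remark \ref{cyclic} it is nonzero at $(\alpha|\beta)$. This vertex
lies in $\Sigma_0\cup\{t\}$ only if $|\alpha|\leq1$, so $(\alpha|\gamma)=a$. Since
$L$ has dimension at most $1$ at $a$ and $d_a<2d_\lambda$, the mean level of $L$ is
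negative, and $L$ destabilizes.

Otherwise all levels in the support are at least $-1$, and
$$\ell(x)\geq2\eta-(1-\eta)>1+\frac{10}n.$$
Let $L$ be generated by a nonzero vector in the kernel of $M_p\to M_t$. The path
$p\to s\to S$ equals $p\to t\to S$, and the path $p\to s\to H$ is zero because
$(21|1)$ is not in the support. So $L$ is supported in $\{p,s\}$. Its mean level is
at most $1+d_s/d_p<1+\frac2n$, and $L$ destabilizes. \fine

{\it Proof of Theorem \ref{stab}.} Stable bundles are indecomposable, so
Proposition \ref{necessary} and Lemma \ref{unstable} give $m^s(n)\geq b_n$. With
Lemma \ref{support}, this also shows that there are finitely many stable
homogeneous bundles of rank less than $b_n$, up to twist.

Families of rank $r_n'$ are due to Hille for $n=2$ and to Manivel and Hirschowitz
in general. We write one down in order to check stability. Let $g=(2|2)$. Choose
nonzero vectors $\xi_1,\xi_2\in{\bf C}^2$ and nonzero linear forms $f_1,f_2$ such
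that the lines ${\bf C}\xi_1$, ${\bf C}\xi_2$, $\ker f_1$, $\ker f_2$ are distinct.
Put $M_c={\bf C}^2$, let the other six spaces in the following diagram be
${\bf C}$, and take the maps shown:
$$\begin{array}{ccccc}
&&M_{p^*}&\stackrel{1}{\longrightarrow}&M_g\\[2pt]
&&\quad\downarrow{\scriptstyle\xi_2}&&\qquad\downarrow{\scriptstyle f_2(\xi_2)}\\[2pt]
M_{a^*}&\stackrel{\xi_1}{\longrightarrow}&M_c&\stackrel{f_2}{\longrightarrow}&M_p\\[2pt]
\ \downarrow{\scriptstyle1}&&\quad\downarrow{\scriptstyle f_1}&&\\[2pt]
M_o&\stackrel{f_1(\xi_1)}{\longrightarrow}&M_a&&
\end{array}$$
The related pairs in the support are $(a^*,a)$ and $(p^*,p)$, and both squares
commute. So we get a bundle $E$ of slope $0$ and of rank
$$d_g+2d_p+2d_c+2n+1=r_n'.$$
The cross-ratio of the four lines is an invariant, so these bundles form a family.

Let $h$ be the dimension vector of a nonzero proper subrepresentation. Its mean
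level has the sign of
$$n(h_a-h_{a^*})+d_p(h_p-h_{p^*}).$$
The spaces $M_{a^*}$ and $M_{p^*}$ generate $M$, so $h_{a^*}+h_{p^*}\leq1$. If this
sum is $1$, then $h_a=h_p=1$, because all the $f_i(\xi_j)$ are nonzero. If it is
$0$, then $h_a+h_p\geq1$, because the maps $M_o\to M_a$, $M_g\to M_p$ and
$M_c\to M_a\oplus M_p$ are injective. In both cases $\ell(h)>0$.

By Theorem \ref{RF}, $E\simeq E'\otimes U$ with $E'$ stable of slope $0$. If $U$ is
not trivial, then $\dim U\geq n+1$, and so
$$\rk E'\leq\frac{r_n'}{n+1}<\frac{n(n+3)^2}4<b_n.$$
The last inequality holds for $n=13$, where it reads $832<1287$, and hence for all
$n\geq13$, since $b_n/n^4$ is increasing. By the first part of the proof there are
finitely many such $E'$, and there are finitely many $U$ of bounded dimension.
Therefore all but finitely many members of the family are stable, and
$m^s(n)\leq r_n'$. \fine

\end{document}
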